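# Short proofs of the bounds of Tsunoda, Fujiwara, Ando and Vandendriessche on separating redundancy and X-codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the two principal results of Tsunoda, Fujiwara, Ando and Vandendriessche. Their main bound on separating redundancy, together with its two refinements, follows from one row reduction and one count. Their hypothesis on the minimum distance turns out to be unnecessary. Their bound for X-codes follows, in a slightly stronger form, from a union bound with no deletion step and, in the two smallest cases, from a greedy choice.

## 1. Known results and what is new

### 1.1 Separating redundancy

Let $C$ be a linear $[n,k]_q$ code, and put $V=C^\perp$ and $\rho=n-k$. For a set $S$ of coordinates, let
$$V_S=\{v\in V: v_i=0\text{ for all }i\in S\}.$$
With the coordinates in $S$ deleted, $V_S$ is the dual of the code $C$ punctured on $S$.

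Say that a list of vectors of $V$ *fills* a subspace $U$ if those of its members that lie in $U$ span $U$. A matrix with rows in $V$ is an *$l$-separating parity-check matrix* for $C$ if its rows fill $V_T$ whenever $|T|\le l$, including $T=\emptyset$. The *separating redundancy* $s_l(C)$ is the least number of rows of such a matrix.

Abdel-Ghaffar and Weber [2] developed this notion and gave general bounds. The main bound of Tsunoda, Fujiwara, Ando and Vandendriessche [1, Theorem 3.3] is part (a) of the theorem below. Parts (b) and (c) are their refinements [1, Theorems 3.8 and 3.9]. They prove all three under the additional hypothesis that $l$ is less than the minimum distance of $C$.

Write ${m\brack r}_q$ for the number of $r$-dimensional subspaces of $\mathbb F_q^m$. Write $f_q(i,r)$ for the number of $i\times r$ matrices over $\mathbb F_q$ of rank $r$ with no zero row. With $m=\rho-l$ and $c=(q^m-1)/(q^\rho-1)$, put
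$$P_{t,r}=\sum_{i=r}^t\binom ti(1-q^{-l})^{t-i}\,\frac{{m\brack r}_q\prod_{j=0}^{r-1}(q^i-q^j)}{q^{i\rho}},$$
$$Q_{t,r}=\sum_{i=r}^t\binom ti c^i(1-c)^{t-i}\,\frac{{m\brack r}_q\,f_q(i,r)}{(q^m-1)^i}.$$

**Theorem 1.** *Let $C$ be any linear $[n,k]_q$ code and let $1\le l<\rho$. For every integer $t\ge0$,*

$$\text{(a)}\quad s_l(C)\le t+\left\lfloor\binom nl\sum_{r=0}^m(m-r)P_{t,r}\right\rfloor,$$

$$\text{(b)}\quad s_l(C)\le t+\left\lfloor\binom nl\sum_{r=0}^m(m-r)Q_{t,r}\right\rfloor,$$

$$\text{(c)}\quad s_l(C)\le \rho+t+\left\lfloor\left(\binom nl-\binom \rho l\right)\sum_{r=0}^m(m-r)Q_{t,r}\right\rfloor.$$

The proofs in [1] rest on four auxiliary results:

- the orthogonal-array property of dual codes (Proposition 3.4);
- two rank distributions (Lemmas 3.5 and 3.7);
- a key lemma on parity-check matrices of supercodes, proved by descending induction (Lemma 3.6).

We cite none of them. A single reduced echelon form handles all sizes of $T$ at once. It removes the supercodes, the induction, the orthogonal arrays and the distance hypothesis. One direct count, the classical enumeration of matrices by row space (cf. [7]), replaces the rank lemmas and the conditioning around them.

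We keep the idea of completing an average list of $t$ vectors, which is what the formula expresses. That idea is from [1], and was used earlier for stopping redundancy [8].

### 1.2 X-codes

Let $d\ge1$, $x\ge0$ and $n\ge d+x$. Consider a $t\times n$ matrix over $\mathbb F_2$ with columns $c_1,\dots,c_n$. Call a pair $(J,K)$ of disjoint index sets with $1\le|J|\le d$ and $|K|=x$ *bad* if
$$\operatorname{supp}\Big(\sum_{j\in J}c_j\Big)\subseteq\bigcup_{b\in K}\operatorname{supp}(c_b).$$
The matrix is a *$(t,n,d,x)$ X-code* if no pair is bad.

Fujiwara and Colbourn [3] showed that $t\ge2^{x+1}(d+x)\ln n$ rows suffice when $n\ge 2d+x$. The second principal result of [1], Theorem 5.6, improves this exponentially in $x$: an X-code exists whenever
$$t\ge e(x+1)(d+x-1)\ln n+4e\ln(16/3).\tag{1}$$

**Theorem 2.** *A $(t,n,d,x)$ X-code exists whenever*
$$t\ge\begin{cases}e\,x(d+x)\ln n+2&\text{if }x\ge2,\\[2pt] (x+1)(d+x-1)\log_2n+2&\text{if }x\le1.\end{cases}$$

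This contains (1) for all parameters, because
$$(x+1)(d+x-1)=x(d+x)+(d-1),\qquad \log_2n\le e\ln n,\qquad 2<4e\ln(16/3).$$
It therefore also gives the lower bound on the rate in [1, Theorem 5.7].

The proof of (1) in [1] samples independent entries, applies a parity formula, and deletes columns to obtain a non-explicit bound (Theorem 5.5). It then optimizes the density, passes from $n$ to $2n$, and maximizes an error term over $d$ and $x$. We bypass all of these steps. The key observation is that, once the other columns are fixed, a bad pair determines any one column of $J$ outside a small set of rows.

Random constant-weight columns are standard for superimposed codes, which are the case $d=1$; better constants are known in that case [9]. For $x\le1$ we use Varshamov's greedy choice [10].

Later work treats special families of linear codes [4] and X-codes of fixed column weight [5, 6]. I know of no previous proofs of the general bounds other than those in [1]. The lower bound on $s_l$, the design-theoretic bounds and the intermediate Theorem 5.5 of [1] are not revisited here.

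## 2. Proof of Theorem 1

Let $\mathcal S$ be the family of $l$-sets $S$ with $\dim V_S=m$.

**Row reduction.** *A list that fills $V_S$ for every $S\in\mathcal S$ is $l$-separating.*

Let $|T|\le l$. Bring a basis of $V$ to reduced row echelon form, with the columns of $T$ placed first. Let $I$ be the set of the $\rho$ pivot columns, and let $h_i$ be the row with pivot $i$. Every $v\in V$ equals $\sum_{i\in I}v_ih_i$, and the rows with pivot outside $T$ vanish on $T$. Hence
$$V_S=\langle h_i:i\in I\setminus S\rangle\qquad\text{if }S\subseteq I\text{ or }S=T.\tag{2}$$
Given $i\in I\setminus T$, choose an $l$-set $S$ with $T\cap I\subseteq S\subseteq I\setminus\{i\}$, which is possible since $l<\rho$. By (2), $S\in\mathcal S$ and $h_i\in V_S\subseteq V_T$. So each basis vector $h_i$ of $V_T$ is a combination of members of the list that lie in $V_T$, as required.

**Count.** For $S\in\mathcal S$ and a list $A\in V^t$, let $r_S(A)$ be the dimension of the span $W$ of the members of $A$ lying in $V_S$. To specify a list with $r_S(A)=r$, choose:

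- the subspace $W$;
- the $i$ positions whose entries lie in $V_S$;
- the other $t-i$ entries, from $V\setminus V_S$;
- an $i$-tuple spanning $W$, that is, an $i\times r$ matrix with independent columns.

The number of such lists is therefore
$${m\brack r}_q\sum_{i=r}^t\binom ti(q^\rho-q^m)^{t-i}\prod_{j=0}^{r-1}(q^i-q^j)=|V|^t\,P_{t,r}.\tag{3}$$
By averaging, for some $A$ the integer $\sum_{S\in\mathcal S}(m-r_S(A))$ is at most $\binom nl\sum_r(m-r)P_{t,r}$. For each $S\in\mathcal S$, append to $A$ the $m-r_S(A)$ vectors needed to fill $V_S$. This proves (a).

**The refinements.** For (b), average over $A\in(V\setminus\{0\})^t$ instead. The product in (3) becomes $f_q(i,r)$, and the right side becomes $(q^\rho-1)^tQ_{t,r}$.

For (c), first take the $\rho$ rows of one reduced echelon form. By (2), they fill $V_S$ for the $\binom\rho l$ sets $S\in\mathcal S$ contained in $I$. Apply the argument for (b) to the remaining members of $\mathcal S$. ∎

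## 3. Proof of Theorem 2

**Case $x\ge2$.** Put $w=\lfloor t/(ex)\rfloor$. Choose the columns independently and uniformly among the vectors of weight $w$.

Fix a pair $(J,K)$ and an index $j\in J$, and condition on all columns other than $c_j$. Let $U$ be a set of exactly $xw$ rows containing the supports of the columns in $K$.

If $(J,K)$ is bad, then $c_j$ agrees with $\sum_{i\in J\setminus\{j\}}c_i$ outside $U$. This determines $c_j$ outside $U$, and hence the number $u\le w$ of its ones inside $U$. Since $w\le xw/2$, at most $\binom{xw}{u}\le\binom{xw}{w}$ values of $c_j$ qualify. Thus
$$\Pr[(J,K)\text{ is bad}]\le\binom{xw}{w}\Big/\binom tw\le\Big(\frac{xw}{t}\Big)^w\le e^{-w}.$$

There are at most $n^d$ choices of $J$, since each is the set of entries of a $d$-tuple. There are at most $n^x/x!$ choices of $K$. As $w>(d+x)\ln n+2/(ex)-1$, the probability that some pair is bad is less than
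$$\frac{e^{1-2/(ex)}}{x!}.$$
This is $e^{1-1/e}/2<1$ for $x=2$, and is less than $e/6$ for $x\ge3$. So an X-code exists.

**Case $x\le1$.** Put $s=\lfloor(d+x-1)\log_2n\rfloor+1$. Choose $a_1,\dots,a_n\in\mathbb F_2^s$ in turn, so that $a_i$ is not a sum of $d+x-1$ terms from $\{0,a_1,\dots,a_{i-1}\}$, with repetition allowed. Each step excludes at most $n^{d+x-1}<2^s$ vectors, so the choice is possible. No nonempty subfamily of at most $d+x$ of the $a_i$ then sums to zero.

For $x=0$, take $c_i=a_i$.

For $x=1$, take $c_i=(a_i,a_i+\mathbf 1)$, so that each row is accompanied by its complement. Let $K=\{b\}$. The vector $\sum_{j\in J}(a_j+a_b)$ is the sum of the $a_i$ over $J$ or over $J\cup\{b\}$, so it has a $1$ in some coordinate. Of the two rows belonging to that coordinate, take the one in which $c_b$ is $0$. In this row each $c_j$ has the corresponding entry of $a_j+a_b$, so $\sum_{j\in J}c_j$ has a $1$. Thus $(J,K)$ is not bad.

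These matrices have $(x+1)s\le t$ rows. Pad them with zero rows. ∎

## 4. A by-product: the bounds as single sums

The proofs are now complete. We add that the multiple sums in Theorem 1 collapse to $m$ terms, whatever the value of $t$. In particular, (b) is no harder to evaluate than (a), whereas [1, Section IV] reports that it needs significantly more computation.

Put $g_j(\delta)=\prod_{i=0}^{j-1}(1-q^{\delta-i})$, so that $g_j(\delta)=g_j(j){\delta\brack j}_q$.

**Proposition 3.** *With $M=q^\rho$,*
$$\sum_{r=0}^m(m-r)P_{t,r}=\sum_{j=1}^m\frac{g_j(m)}{1-q^j}\left(1-\frac{q^m-q^{m-j}}{M}\right)^t.$$
*The same holds for $Q_{t,r}$ with $M=q^\rho-1$.*

*Proof.* We use Euler's identity [11]
$$\delta=\sum_{j\ge1}\frac{g_j(\delta)}{1-q^j}\qquad(\delta=0,1,2,\dots),\tag{4}$$
whose terms vanish for $j>\delta$. It holds for $\delta=0$. It follows for all $\delta$ by induction, because
$$\frac{g_j(\delta+1)-g_j(\delta)}{1-q^j}=q^{\delta-j+1}g_{j-1}(\delta)=g_{j-1}(\delta)-g_j(\delta),$$
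and the sum of these terms over $j\ge1$ telescopes to $1$.

Fix $S\in\mathcal S$. Take $A$ uniform in $V^t$ for $P$, or in $(V\setminus\{0\})^t$ for $Q$, and put $\delta=m-r_S(A)$. By Section 2, the sum to be evaluated is $\mathbb E\,\delta$.

The number of subspaces $U$ of codimension $j$ in $V_S$ that contain the span $W$ is ${\delta\brack j}_q$. A given $U$ contains $W$ exactly when $A$ avoids the $q^m-q^{m-j}$ vectors of $V_S\setminus U$, all of which are nonzero. Summing over the ${m\brack j}_q$ choices of $U$ and multiplying by $g_j(j)$ gives
$$\mathbb E\,g_j(\delta)=g_j(m)\left(1-\frac{q^m-q^{m-j}}{M}\right)^t.$$
Now take expectations in (4). ∎

For example, take a $[12,6]_4$ code and $l=4$. Bound (a) becomes
$$s_4(C)\le t+\left\lfloor495\left(5\left(1-\tfrac{12}{4096}\right)^t-3\left(1-\tfrac{15}{4096}\right)^t\right)\right\rfloor.$$
At $t=395$ this is $823$, the value in [1, Table III].

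## References

[1] Y. Tsunoda, Y. Fujiwara, H. Ando and P. Vandendriessche, Bounds on separating redundancy of linear codes and rates of X-codes, *IEEE Trans. Inform. Theory* 64 (2018); arXiv:1609.03547.

[2] K. A. S. Abdel-Ghaffar and J. H. Weber, Parity-check matrices separating erasures from errors, *IEEE Trans. Inform. Theory* 59 (2013), 3332–3346.

[3] Y. Fujiwara and C. J. Colbourn, A combinatorial approach to X-tolerant compaction circuits, *IEEE Trans. Inform. Theory* 56 (2010); arXiv:1508.00481.

[4] H. Liu and L. Ma, Further results on the separating redundancy of binary linear codes, *IEICE Trans. Fundamentals* E102-A (2019), 1420–1425.

[5] X. Kong, X. Wang and G. Ge, New bounds and constructions for constant weighted X-codes, arXiv:1903.06434.

[6] Y. Tsunoda and Y. Fujiwara, On the maximum number of codewords of X-codes of constant weight three, arXiv:1903.09788.

[7] G. Landsberg, Ueber eine Anzahlbestimmung und eine damit zusammenhängende Reihe, *J. Reine Angew. Math.* 111 (1893), 87–88.

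[8] J. Han, P. H. Siegel and A. Vardy, Improved probabilistic bounds on stopping redundancy, *IEEE Trans. Inform. Theory* 54 (2008), 1749–1753.

[9] A. G. D'yachkov, I. V. Vorob'ev, N. A. Polyansky and V. Yu. Shchukin, Bounds on the rate of disjunctive codes, *Probl. Inf. Transm.* 50 (2014), 27–56.

[10] R. R. Varshamov, Estimate of the number of signals in error correcting codes, *Dokl. Akad. Nauk SSSR* 117 (1957), 739–741.

[11] L. Euler, Consideratio quarumdam serierum quae singularibus proprietatibus sunt praeditae, *Novi Comment. Acad. Sci. Petropol.* 3 (1753), 86–108.
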